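# Simple groups of Lie type of large rank are never FSZ

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite group is FSZ if all higher Frobenius–Schur indicators of its Drinfeld double are integers. We prove that no finite simple group of Lie type of rank at least 60 is FSZ, over any field, and that the degree of the field generated by the indicators tends to infinity with the rank. In every characteristic $p\ge5$ we determine exactly which groups $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$ and $\mathrm{Sp}_{2r}(q)$ are FSZ. We also construct non-FSZ 2-groups and 3-groups, and disprove the conjecture that the FSZ property is determined by Sylow subgroups.

## 1. Introduction

For a finite group $G$, let $\mathcal K(G)$ be the field generated by the higher Frobenius–Schur indicators of the simple modules of the Drinfeld double $D(G)$. The indicators are real cyclotomic integers, and $G$ is *FSZ* if $\mathcal K(G)=\mathbb Q$.

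**Known results.** Iovanov, Mason and Montgomery [IMM] proved that alternating groups and the groups $\mathrm{PSL}_2(q)$ are FSZ. They asked whether every finite simple group is FSZ, calling this "the most tantalizing open question". Schauenburg [S] found by computer that $G_2(5)$ is not. Keilberg [K2] settled the sporadic groups and $\mathrm{PSp}_6(5)$, also by computer.

To our knowledge, the only infinite family of non-FSZ simple groups known so far is Keilberg's [K3]: the groups $\mathrm{PSp}_{p^j+1}(q)$, where $p\equiv1\pmod4$ and $q$ is an odd power of $p$. He asked which symplectic groups are FSZ, and suggested that the restrictions on the field are essential. He also constructed non-FSZ $p$-groups for all $p\ge5$, leaving $p=2,3$ open [K1], and conjectured that a group is FSZ if and only if its Sylow subgroups are [K2].

**New results.** The rank $r$ and Coxeter number $h$ of a group of Lie type will mean those of the ambient algebraic group.

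**Theorem A.** *Let $S$ be a finite simple group of Lie type in characteristic $p$.*

1. *If $r\ge60$, then $S$ is not FSZ. More precisely, $\mathrm{PSL}_n(q)$ and $\mathrm{PSU}_n(q)$ are not FSZ for $n\ge49$ if $q$ is odd, and for $n\ge61$ if $q$ is even. Symplectic and orthogonal groups are not FSZ for $r\ge31$.*
2. *If $p\nmid e$ and $r\ge3e^2$, then $\cos(2\pi/e)\in\mathcal K(S)$.*
3. *If $5\le p<h$, then $S$ is not FSZ, except possibly in type $E_7$ with $p=13$ and type $E_8$ with $p=19,23$.*

Thus, by the classification of finite simple groups, a nonabelian simple FSZ group is alternating, sporadic, or of Lie type and bounded rank. By part (2), every real abelian number field unramified at $p$ lies in $\mathcal K(S)$ once the rank is large, uniformly in $q$.

Write $\mathrm{GL}_n(-q)=\mathrm{GU}_n(q)$. For $\varepsilon=\pm1$, put
$$\kappa(\varepsilon q)=\min\{ed:(\varepsilon q)^d\equiv1 \bmod e\},\qquad \kappa'(q)=\min\{ed:q^d\equiv\pm1 \bmod e\},$$
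where $d,e$ are positive integers and $e\notin\{1,2,3,4,6\}$.

**Theorem B.** *Let $q$ be a power of a prime $p\ge5$.*

1. *$\mathrm{GL}_n(\varepsilon q)$ is FSZ if and only if $n\le p$ and $n<3\kappa(\varepsilon q)$.*
2. *$\mathrm{Sp}_{2r}(q)$ is FSZ if and only if $2r\le p$ and $r<3\kappa'(q)$.*

For example, $\kappa(47)=16$, and $\mathrm{PSL}_{47}(47)$ is a direct factor of $\mathrm{GL}_{47}(47)$. So this simple group is FSZ, and the bound $n\ge49$ in Theorem A is within one of the best possible.

**Theorem C.** *There are non-FSZ metabelian $p$-groups for every prime $p$, including $2$ and $3$. There is a non-FSZ group of order $5^3\cdot11^2$ whose Sylow subgroups are all abelian, and hence FSZ.*

We do not obtain a full classification of FSZ simple groups. The undecided groups have rank below 60, and have $p\le3$, or $p\ge h$, or belong to the three exceptions in Theorem A(3).

## 2. The rationality criterion, and Theorem C

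Throughout, $k$ is an integer prime to the orders of the groups under discussion, and $\sigma_k$ is the Galois automorphism raising roots of unity to the $k$-th power. Once $m$ is fixed, a *root* of $z$ means a solution of $x^m=z$. Put
$$N_G(u,z)=\#\{x\in G:x^m=(xu)^m=z\}.$$
The simple $D(G)$-modules are labelled by pairs $(u,\eta)$ with $\eta\in\operatorname{Irr}C_G(u)$. Their indicators are [KSZ, §7.4], [IMM, §2]
$$\nu_m(u,\eta)=\frac1{|C_G(u)|}\sum_{z\in C_G(u)}N_G(u,z)\,\eta(z).\tag{1}$$
For $\chi\in\operatorname{Irr}C_G(z)$, put $\phi_z(\chi)=\sum_{x^m=z}\chi(x)$. Let $\mathcal K_m(G,z)$ be the field generated by the numbers $|\phi_z(\chi)|^2$. The next lemma is a form of Schauenburg's criterion [S].

**Lemma 2.1.** *The automorphism $\sigma_k$ fixes $\mathcal K_m(G,z)$ pointwise if and only if $N_G(u,z^k)=N_G(u,z)$ for all $u$. The field $\mathcal K(G)$ is the compositum of all the fields $\mathcal K_m(G,z)$.*

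*Proof.* The function $N_G(\cdot,z)$ vanishes outside $C=C_G(z)$ and is a class function on $C$. The sum of the roots of $z$ is central in $\mathbb CC$, so
$$\sum_uN_G(u,z)\chi(u)=\sum_{x^m=y^m=z}\chi(x^{-1}y)=\frac{|\phi_z(\chi)|^2}{\chi(1)}.$$
The map $x\mapsto x^k$ sends the roots of $z$ bijectively to those of $z^k$. Hence $\phi_{z^k}(\chi)=\sigma_k\phi_z(\chi)$, which proves the first claim. By (1) and orthogonality, $\sigma_k$ fixes all $m$-th indicators exactly when $N_G(u,z^k)=N_G(u,z)$ for all $u,z$. This gives the second claim. ∎

In particular, $\mathcal K_m(G,z)=\mathcal K_m(D,z)$ if a subgroup $D$ contains $z$ and all its roots. Also, $N_G$ is multiplicative over direct products.

**Proof of Theorem C.** Let $m\ge3$ and let $\zeta$ be a primitive $m$-th root of unity. Let $A$ be a finite quotient ring of $\mathbb Z[\zeta]$ with $mA\ne0$. Define
$$G=(A\oplus A)\rtimes(\langle t\rangle\times\langle w\rangle),$$
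where $t$ has order $m^2$, $w$ has order $m$, and $t^iw^j$ acts by $(\zeta^j,\zeta^{j-i})$. Put $z=t^m$.

The sum $\sum_{l=0}^{m-1}\zeta^{jl}$ is $m$ if $m\mid j$, and $0$ otherwise. So $x=(a,b)t^iw^j$ satisfies $x^m=(xw)^m=z^k$ exactly when the following hold, with congruences modulo $m$:

- $i\equiv k$;
- $ma=0$ if $j\equiv0$ or $-1$;
- $mb=0$ if $j\equiv k$ or $k-1$.

With $\gamma=1-|mA|^{-1}\ne0$, summing over $i$ and $j$ gives
$$N_G(w,z^k)=m|A|^2\bigl(m-4\gamma+\gamma^2\,|\{0,-1\}\cap\{k,k-1\}|\bigr).$$
The intersection, taken in $\mathbb Z/m$, is nonempty exactly when $k\equiv\pm1$. Hence $G$ is not FSZ if $m\notin\{3,4,6\}$.

For a $p$-group, take $m\ge5$ a power of $p$ and $A=\mathbb Z[\zeta]/(m^2)$. For the last assertion, take $m=5$ and $A=\mathbb F_{11}$. ∎

## 3. A character sum in $\mathrm{GL}_{3e}$

Let $Q$ be a power of $p$ or the negative of one. Put
$$T_d=\{t\in\overline{\mathbb F}_p^{\times}:t^{Q^d}=t\},$$
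a cyclic group of order $|Q^d-1|$. The *degree* of $t$ is the length of its orbit under $t\mapsto t^Q$.

The centre of $G=\mathrm{GL}_n(Q)$ is $T_1$. Its maximal tori are the groups $T=\prod T_{d_i}$ with $\sum d_i=n$, and $(t_i)\in T$ has eigenvalues $t_i^{Q^j}$ for $0\le j<d_i$. The centralizer of a semisimple element has a factor $\mathrm{GL}_l(Q^d)$ for each orbit of eigenvalues of length $d$ and multiplicity $l$.

We use two facts about Deligne–Lusztig characters [DL, §§6–7]. First, $\pm R_T(\theta)$ is irreducible if $\theta$ has trivial stabilizer in the relative Weyl group of the torus. Second, for $\lambda\in T_1$,
$$\sum_{x\in G,\ x^m=\lambda}R_T(\theta)(x)=|G:T|\sum_{t\in T,\ t^m=\lambda}w(t)\theta(t)\tag{2}$$
in each of the following situations.

- If $p\nmid m$, then $w(t)=\epsilon_T\epsilon_{C_G(t)}/|C_G(t)|_p$, where $\epsilon=(-1)^{\text{relative rank}}$. This follows by summing the character formula at semisimple elements.
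- If every unipotent element has order dividing $m$, then $w(t)=1$. This holds because $\langle R_T(\theta),f\rangle_G=\langle\theta,f\rangle_T$ for any class function $f$ that depends only on semisimple parts.

**Proposition 3.1.** *Let $e\ge5$ divide $Q-1$. Put $M=(Q^e-1)/(Q-1)$, $m=|M|$ and $H=\mathrm{GL}_{3e}(Q)$. Let $\lambda\in T_1$ generate $T_1/T_1^e$. Then:*

1. *$T_1^m=T_1^e$. The scalar $\lambda$ has roots in $H$, and they all lie in one coset of $[H,H]$.*
2. *$\cos(2\pi/e)\in\mathcal K_m(H,\lambda)$.*

*Proof.* Since $M\equiv e\pmod{Q-1}$, we have $T_1^m=T_1^e$ and $e\mid M$. Also $p\nmid m$. The set $X=\{t:t^m=\lambda\}$ has $m$ elements and lies in $T_e$. If $t\in X$ has degree $d$, then
$$\lambda^{\pm1}=t^M=\bigl(t^{1+Q+\dots+Q^{d-1}}\bigr)^{e/d}\in T_1^{e/d},$$
so $d=e$. Thus the roots of $\lambda$ are the semisimple elements whose eigenvalues form three, not necessarily distinct, orbits in $X$. Each has determinant $\lambda^{3M/m}$. This proves part 1.

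*Step 1: a congruence.* We claim that
$$Q^i+Q^j\equiv Q^{i'}+Q^{j'}\pmod M\ \Longrightarrow\ \{i,j\}=\{i',j'\}\text{ as multisets modulo }e.\tag{3}$$
Since $e\ge5$, some residue modulo $e$ is not among the four exponents. After multiplying by a power of $Q$, we may therefore take all of them in $[0,e-2]$. As $|Q|\ge4$, the difference of the two sides has absolute value at most
$$2(|Q|^{e-2}+|Q|^{e-3})<(|Q|-1)|Q|^{e-2}<|M|.$$
So the difference is zero. It is a polynomial in $Q$ with coefficients of absolute value at most $2<|Q|$, so all its coefficients vanish. This proves (3).

In particular, for $i\not\equiv j$, the residue of $Q^i-Q^j$ modulo $M$ is nonzero and determines $(i,j)$ modulo $e$.

*Step 2: the character.* Put $a=M/e$ and $c=(Q-1)a=(Q^e-1)/e$. Then $M\mid c$, and $Q^ja\equiv a+jc\pmod{Q^e-1}$. Let $\omega$ be a faithful character of $T_e$. Define a character $\theta=(\theta_1,\theta_2,\theta_3)$ of $T=T_e^3$ by
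$$\theta_i=\omega^{b_i},\qquad b_1=1,\quad b_2=Q+a,\quad b_3=-1-Q-a.$$
Modulo $M$, the numbers $(Q-1)Q^jb_i$ for $i=1,2,3$ are
$$Q^{j+1}-Q^j,\qquad Q^{j+2}-Q^{j+1},\qquad Q^j-Q^{j+2}.$$
By Step 1, $M$ divides no $b_i$, and therefore
$$\sum_{t\in X}\theta_i(t)=0\qquad(i=1,2,3).\tag{4}$$
Again by Step 1, the only possible coincidence among the $3e$ residues $Q^jb_i$ modulo $Q^e-1$ is $Q^{j+1}b_1\equiv Q^jb_2$. This would force $Q^e-1$ to divide $a$, which is false. So $\theta$ has trivial stabilizer in the relative Weyl group $(\mathbb Z/e)\wr S_3$, and $\chi=\pm R_T(\theta)$ is irreducible.

*Step 3: the sum.* Put $y=Q^{-e}$, and let $t=(t_1,t_2,t_3)\in X^3$. According as the $t_i$ lie in three, two or one orbits, $C_H(t)$ is $T$, $\mathrm{GL}_2(Q^e)\times T_e$ or $\mathrm{GL}_3(Q^e)$. The weight $w(t)$ is then $1$, $y$ or $y^3$, for either sign of $Q^e$.

Let $\delta_I$ be the indicator of the condition that the $t_i$ with $i\in I$ lie in one orbit. Then
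$$w=1+(y-1)(\delta_{12}+\delta_{13}+\delta_{23})+(y-1)^2(y+2)\,\delta_{123}.$$
By (4), only the last term contributes to (2). Hence $\phi_\lambda(\chi)$ is a nonzero rational multiple of
$$\sum_{i,j\bmod e}\ \sum_{t\in X}\omega(t)^{Q^ib_1+Q^jb_2+b_3}
=\sum_{i,j\bmod e}\ \sum_{t\in X}\omega(t)^{Q^i+Q^{j+1}-1-Q+jc}.$$
The inner sum vanishes unless $M$ divides the exponent. By (3), this leaves $(i,j)=(0,0)$ and $(1,-1)$, with exponents $0$ and $-c$.

On $X$, the function $\omega(t)^{-c}=\omega(t^M)^{-(Q-1)/e}$ is constant, and its value is a primitive $e$-th root of unity $\zeta$. So the sum is $m(1+\zeta)$. Finally, $|1+\zeta|^2=2+\zeta+\zeta^{-1}$ generates $\mathbb Q(\cos(2\pi/e))$. ∎

## 4. Classical groups of large rank

Let $I$ be the full linear, unitary, symplectic or orthogonal group of a space $V$. In characteristic 2 we treat type $B$ as type $C$. Let $Z$ be the group of scalars in $I$, let $\Omega=[I,I]$, and let $S=\Omega Z/Z$.

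We realize the group $H$ of Proposition 3.1 as a centralizer, using the standard description of centralizers of semisimple elements [W].

- **Type A.** Suppose $Q=(\varepsilon q)^d$ and the orbit of $\lambda$ under $t\mapsto t^{\varepsilon q}$ has length $d$. Then $H$ is a centralizer in $\mathrm{GL}_{3ed}(\varepsilon q)$.
- **Types B, C, D.** Suppose $Q=\pm q^d$ and $\lambda^{q^j}\ne\lambda^{\pm1}$ for $0<j<d$. Then $H$ is a centralizer in $\mathrm{Sp}_{6ed}(q)$, and in one of the groups $\mathrm O^\pm_{6ed}(q)$.

In both cases the element being centralized is $z_1=\lambda\in H$. Call the underlying space $V_1$.

If $n>3ed$ in type A, or $r>3ed$ in the other types, we can write $V=V_1\oplus V_2$ with $V_2\ne0$. The sum is orthogonal when there is a form. Let $I_2$ be the full classical group of $V_2$, and fix a root $x_1\in H$ of $\lambda$.

**Lemma 4.1.** *Suppose that $x_2\in I_2$ and $z_2=x_2^m$ satisfy:*

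- *(a) $(x_1,x_2)\in\Omega$;*
- *(b) $z_1$ and $z_2$ have no common eigenvalue;*
- *(c) if $c\in Z$ and $cz_2$ is an $m$-th power in $I_2$, then $c\in T_1^m$.*

*Then $\cos(2\pi/e)\in\mathcal K(S)$.*

*Proof.* Put $z=(z_1,z_2)\in\Omega$, and let $u=(u_1,1)$ with $u_1\in[H,H]$. Then $|Z|\,N_S(\bar u,\bar z^k)$ counts the $y\in\Omega Z$ for which $y^m$ and $(yu)^m$ lie in $Zz^k$.

Such a $y$ commutes with $z$, so by (b) it has the form $(y_1,y_2)\in H\times I_2$. Since $u$ is trivial on $V_2\ne0$, there is a single $c\in Z$ with $y^m=(yu)^m=(cz)^k$. By (c), we may restrict to scalars $c=\gamma^m$ with $\gamma\in T_1$.

Fix $c$ and $\gamma$. The substitution $y_1\mapsto\gamma^{-k}y_1$ shows that there are $N_H(u_1,\lambda^k)$ choices of $y_1$. By Proposition 3.1(1), all are congruent to $(\gamma x_1)^k$ modulo $[H,H]\le\Omega$. So the conditions on $y_2$ are
$$y_2^m=(cz_2)^k,\qquad((\gamma x_1)^k,y_2)\in\Omega Z.$$
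Taking $k$-th powers shows that the number of solutions is independent of $k$. It is positive for $c=\gamma=1$. Hence
$$N_S(\bar u,\bar z^k)=B\cdot N_H(u_1,\lambda^k),$$
with $B>0$ independent of $k$.

For $u_1\notin[H,H]$, all the numbers $N_H(u_1,\lambda^k)$ are zero. Lemma 2.1 now gives $\mathcal K_m(H,\lambda)\subseteq\mathcal K_m(S,\bar z)$, and Proposition 3.1 applies. ∎

**Proof of Theorem A(2).** We may assume $e\ge5$, so $S$ is classical.

*Type A.* Let $d\ge1$ be minimal with $e\mid1+\varepsilon q+\dots+(\varepsilon q)^{d-1}$. Since $x\mapsto\varepsilon qx+1$ permutes $\mathbb Z/e$, such a $d$ exists and $d\le e$. Thus $n=r+1>3ed$. Put $Q=(\varepsilon q)^d$ and let $\lambda$ generate $T_1$. Its orbit has length $d$, by minimality of $d$.

The index of $Z$ in $T_1$ is divisible by $e$, so $Z\le T_1^m$ and (c) holds. Take $x_2=\operatorname{diag}(\delta,1,\dots,1)$, with $\delta\in Z$ chosen so that (a) holds. The eigenvalues of $z_2$ lie in $T_1^m$ and those of $z_1$ do not. This gives (b).

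*Other types, $e$ odd.* Let $d$ be minimal with $q^d\equiv\pm1\pmod e$, so $d<e$. Choose $Q=\pm q^d\equiv1\pmod e$, and let $\lambda$ generate the odd part of $T_1$. Here $m$ is odd, so $x_1$ has odd order. Since $I/\Omega$ and $Z$ are 2-groups, $x_2=1$ satisfies (a)–(c). This case needs only $r>3ed$.

*Other types, $e$ even.* Now $q$ is odd. Let $d$ be the order of $q$ modulo $2e$. The group $(\mathbb Z/2e)^\times$ is noncyclic of order at most $e$, so $d<e$. Put $Q=q^d$ and let $\lambda$ generate $T_1$. Then $-1\in T_1^e$, so (c) holds.

In the symplectic case take $x_2=1$. In the orthogonal case take $x_2$ to be a product of two commuting reflections with the same spinor norm as $x_1$. Since $m$ is even, $z_2=1$. So (a) and (b) hold. ∎

**Proof of Theorem A(1).** In types B, C, D with $p\ne5$, apply the odd case above with $e=5$. Then $d\le2$, so $r\ge31$ suffices. For these types the case $p=5$ is contained in Theorem A(3), proved in Section 5.

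In type A, take $e=8$ if $q$ is odd and $e=5$ if $q$ is even. Let $d$ be the order of $\varepsilon q$ modulo $e$. It divides $2$ or $4$ respectively, so $n'=n-3ed\ge1$. Put $Q=(\varepsilon q)^d$ and let $\lambda$ generate $T_1$. Note that $|T_1/T_1^m|=e$ is prime to $3$.

*Suppose $n'\le3$.* Choose $x_2$ diagonal as before, so that (a) and (b) hold. Let $cz_2$ be an $m$-th power in $I_2$.

- If $n'=1$ or $3$, determinants give $c^{n'}\in T_1^m$, so $c\in T_1^m$.
- If $n'=2$, the bound on $n$ forces $d$ to be even. Then all eigenvalues of elements of $I_2=\mathrm{GL}_2(\varepsilon q)$ lie in $T_1$. Since $c$ is an eigenvalue of $cz_2$, again $c\in T_1^m$.

*Suppose $n'\ge4$.* Take $x_2=\operatorname{diag}(y,\delta,1,\dots,1)$. Here $y$ generates a cyclic maximal torus of $\mathrm{GL}_3(\varepsilon q)$ of order $q^3-\varepsilon$, and $\delta\in Z$ is chosen so that (a) holds.

The integer $m$ is prime to $q^2+\varepsilon q+1$. Indeed, modulo a common prime factor $\ell$, the order of $\varepsilon q$ would divide $\gcd(3,de)=1$. Then $\ell$ would divide both $3$ and $e$.

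Hence the eigenvalues of $y^m$ form one orbit of length 3 under $t\mapsto t^{\varepsilon q}$. No other eigenvalue of $z_1$ or $z_2$ has an orbit of that length, and (b) follows. Any root of $cz_2$ preserves the 3-dimensional space on which $y$ acts. Determinants on that space give $c^3\in T_1^m$, so (c) holds. ∎

The matrix groups of Theorem B are easier.

**Corollary 4.2.** *$\mathrm{GL}_n(\varepsilon q)$ is not FSZ if $n\ge3\kappa(\varepsilon q)$, and $\mathrm{Sp}_{2r}(q)$ is not FSZ if $r\ge3\kappa'(q)$.*

*Proof.* Choose $(e,d)$ attaining the minimum, take the corresponding $Q\equiv1\pmod e$, and let $\lambda$ generate $T_1$. Minimality of $d$ gives the required condition on $\lambda$. Put $z=(z_1,1)$, now allowing $V_2=0$. Then
$$N_I((u_1,1),z^k)=N_H(u_1,\lambda^k)\cdot\#\{x\in I_2:x^m=1\}.$$
Apply Lemma 2.1 and Proposition 3.1. ∎

## 5. Defining characteristic

In this section $p\ge5$ and $m=p$. Let $G=\mathbf G^F$, where $\mathbf G$ is simple and simply connected and $F$ is a possibly twisted Frobenius map over $\mathbb F_q$. Put $Z=Z(G)$, which is a $p'$-group. For the structure theory used below, see [C].

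**Proposition 5.1.** *Suppose $h=p+1$. In type A, suppose also that $2^p\not\equiv2\pmod{p^2}$. Then $G/Z$ has an element $z$ of order $p$ with $\mathcal K_p(G/Z,z)\ne\mathbb Q$.*

*Proof.* Let $\mathbf B=\mathbf{TU}$ be an $F$-stable Borel subgroup, with $\mathbf T$ an $F$-stable maximal torus. Write the highest root as $\alpha_0=\sum n_i\alpha_i$, so that $\sum n_i=h-1=p$. Let $\mathbf U_2$ be the product of the root subgroups for the nonsimple positive roots. Write $T,U,U_2$ for the groups of $F$-fixed points.

For $x\in\mathbf U$, let $x_i$ be its simple root coordinates. We normalize them so that $F$ permutes them and raises them to the $q$-th power. Put
$$f(x)=\prod_ix_i^{n_i}.$$
Since $h$ is even, type $A_{2l}$ does not occur. So each $F$-orbit $O$ of simple roots consists of mutually orthogonal roots. We have $U/U_2=\prod_O\mathbb F_{q^{|O|}}$. The function $f$ maps $U$ onto $\mathbb F_q$, because norms are surjective and $\gcd(n_i)=1$.

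*Step 1: $p$-th powers.* For a suitable parametrization of the root subgroup $\mathbf U_{\alpha_0}$,
$$x^p=x_{\alpha_0}(f(x))\qquad(x\in\mathbf U).\tag{5}$$
In type C this formula is in [K3]. In general, $\mathbf U/\mathbf U_{\alpha_0}$ has class less than $p$ and is generated by elements of order $p$, so it has exponent $p$. Thus $x^p\in\mathbf U_{\alpha_0}$.

The elements with $f(x)\ne0$ are the regular ones, and they form a single dense $\mathbf B$-class. In good characteristic their order is the least power of $p$ that is at least $h$ [T], which here is $p^2$. Both sides of (5) are $\mathbf B$-equivariant. So after rescaling they agree on the dense class, and hence everywhere.

Put $z=x_{\alpha_0}(1)\in Z(U)$ and $C=C_G(z)$. A root of $z$ has order $p^2$, so it is regular by (5). It therefore lies in a unique Sylow $p$-subgroup of $G$. By (5) that subgroup centralizes $z$, so it is $C$-conjugate to $U$. The set of roots of $z$ is thus the disjoint union of the distinct $C$-conjugates of
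$$X=\{x\in U:f(x)=1\}.$$

*Step 2: an irreducible character of $C$.* This step follows the classical argument for Gelfand–Graev characters. Fix a nontrivial additive character $\psi_0$ of $\mathbb F_q$. For $a\in U$ with $f(a)\ne0$, define $\psi(x)=\psi_0(\sum a_ix_i)$ on $U$. Extend $\psi$ trivially on $Z$, and put $\chi=\operatorname{Ind}_{ZU}^C\psi$.

By the Bruhat decomposition, $C$ is a union of double cosets $UnU$ with $n\in N_G(\mathbf T)\cap C$. Suppose such a double coset contributes, in Mackey's formula, a character $\psi'$ of $U/U_2$ to $\chi|_U$. Then $\psi'(nxn^{-1})=\psi(x)$ for all $x\in U\cap n^{-1}Un$.

Let $w$ be the image of $n$ in the Weyl group. The character $\psi$ is nontrivial on the subgroup belonging to each orbit $O$, and $\psi'$ is trivial on $U_2$. So each $w\alpha_i$ is simple or negative. Also $w\alpha_0=\alpha_0$, since $n$ centralizes $z$. Therefore
$$\sum n_i\operatorname{ht}(w\alpha_i)=\sum n_i,$$
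which forces every $w\alpha_i$ to be simple. Hence $w=1$ and $n\in T\cap C$.

The stabilizer of $\psi$ in $T$ is $Z$, so $\chi$ is irreducible. The same argument shows that the constituents of $\chi|_U$ trivial on $U_2$ are $(T\cap C)$-conjugates of $\psi$. The set $X$ is a union of $U_2$-cosets and is stable under $T\cap C$. So $\phi_z(\chi)$ is a positive rational multiple of $\mathrm{Kl}(f(a))$, where
$$\mathrm{Kl}(b)=\sum_{x\in U/U_2,\ f(x)=b}\psi_0\Bigl(\sum_ix_i\Bigr).$$
The character $\chi$ descends to $C/Z=C_{G/Z}(z)$, and the roots of $z$ in $G$ and in $G/Z$ correspond bijectively. It remains to find $b\ne0$ with $|\mathrm{Kl}(b)|^2\notin\mathbb Q$.

*Step 3: reduction to a congruence.* We have $\sigma_k\mathrm{Kl}(b)=\mathrm{Kl}(k^pb)=\mathrm{Kl}(kb)$. So it suffices to find a character $\beta$ of $\mathbb F_q^\times$, nontrivial on $\mathbb F_p^\times$, with $\sum_b|\mathrm{Kl}(b)|^2\beta(b)\ne0$.

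Let $g(\rho)=\sum_{x\ne0}\rho(x)\psi_0(x)$ be the Gauss sum. The Hasse–Davenport lifting relation gives $\sum_{b\ne0}\mathrm{Kl}(b)\rho(b)=\pm\prod_ig(\rho^{n_i})$, with a sign independent of $\rho$. By Parseval's identity, we need the nonvanishing of
$$E=\sum_\rho\prod_ig(\rho^{n_i}\beta^{n_i})\,\overline{g(\rho^{n_i})}.$$

Fix a prime $\mathfrak p$ of $\mathbb Z[\zeta_{q-1}]$ above $p$, with Teichmüller character $\omega$. Write $\beta=\omega^{-s}$ and $\rho=\omega^j$. We require $(p-1)\nmid s$. If $\beta\ne1$, then
$$g(\rho\beta)\overline{g(\rho)}=g(\beta)J(j,s),\qquad J(j,s)=\sum_{t\ne0,1}\omega(t)^{-j}\omega(1-t)^s.$$
Let $[\,\cdot\,]$ denote the least nonnegative residue modulo $q-1$. Expanding $(1-t)^{[s]}$ gives the classical congruence
$$J(j,s)\equiv-(-1)^j\binom{[s]}{[j]}\pmod{\mathfrak p}.$$
If all $[sn_i]$ are nonzero, then $E$ is a nonzero multiple of $\Sigma=\sum_j\prod_iJ(jn_i,sn_i)$, and
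$$\pm\Sigma\equiv\sum_{j=0}^{q-2}(-1)^j\prod_i\binom{[sn_i]}{[jn_i]}\pmod{\mathfrak p}.\tag{6}$$

*Step 4: the cases.* Put $\eta=(q-1)/2$ and $\pi=(p-1)/2$. Note that $6^\pi\equiv\pm1\pmod p$.

**(i) Type A.** All $n_i$ equal 1. Take $s=2$. Modulo $\mathfrak p$, the sum $J(j,2)$ is $-1,2,-1$ for $j=0,1,2$, and is $0$ otherwise. Hence
$$\Sigma=\sum_jJ(j,2)^p\equiv2^p-2\pmod{\mathfrak p^2}.$$
This is nonzero by hypothesis, since $\mathfrak p$ is unramified.

**(ii) Other types, with $p\equiv1\pmod4$ and $q$ an odd power of $p$.** Take $\beta$ quadratic. In $E$, each even $n_i$ contributes $|g(\rho^{n_i})|^2$, which is $1$ if $\rho^{n_i}=1$ and $q$ otherwise. Each odd $n_i$ contributes $g(\beta)J(jn_i,\eta)$.

Divide out the factors $g(\beta)$. Some $n_i$ equals 2, so only $j=0$ and $j=\eta$ survive modulo $\mathfrak p$. Since $J(0,\eta)=J(\eta,\eta)=-1$, the result is congruent to $\pm2$. This covers $q=5$ in particular.

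**(iii) Types B and C, remaining $q$.** One $n_i$ equals 1, and the other $\pi$ equal 2.

If $q\equiv3\pmod4$, take $s=\eta+1$. Then $s\equiv\pi+1\not\equiv0\pmod{p-1}$. Only $j=0,1,\eta,\eta+1$ contribute to (6), which equals $2-2s\equiv1$.

If $q$ is a square, take $s=\eta+2$. Then $s\equiv2\pmod{p-1}$. Only $j=0,1,2,\eta,\eta+1,\eta+2$ contribute. As $s\equiv3/2\pmod p$, the sum (6) is
$$2\Bigl(1-6^\pi s+\binom s2\Bigr)\equiv\frac{11-12\cdot6^\pi}{4}.$$
This vanishes only if $p=23$ and $6^\pi\equiv-1$. But $6\equiv11^2\pmod{23}$.

**(iv) Type D and exceptional types, with $q>5$.** Take $s=2$. In all cases $2n_i<q-1$.

If some $n_i=1$, only $j=0,1,2$ contribute to (6). Otherwise both 2 and 3 occur among the $n_i$. The conditions $[2j]\le4$ and $[3j]\le6$ then give the same conclusion when $q>13$. This leaves only $F_4(11)$, where $j=5$ and $j=7$ each contribute a further $-6$.

The terms $j=0,1,2$ give $2-P$, where $P=\prod_i\binom{2n_i}{n_i}$. In type D, $P=8\cdot6^{\pi-1}$. So $2-P\equiv2/3$ if $6^\pi\equiv1$, and $2-P\equiv10/3$ otherwise. The latter case has $p\ne5$. The exceptional types are as follows.

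| Type | $p$ | $(n_i)$ | $P \bmod p$ |
|---|---|---|---|
| $G_2$ | 5 | 2, 3 | 0 |
| $F_4$ | 11 | 2, 2, 3, 4 | 9 |
| $E_6$ | 11 | 1, 1, 2, 2, 2, 3 | 10 |
| $E_7$ | 17 | 1, 2, 2, 2, 3, 3, 4 | 7 |
| $E_8$ | 29 | 2, 2, 3, 3, 4, 4, 5, 6 | 4 |

In each case $P\not\equiv2$. For $F_4(11)$ the total is $2-9-12\not\equiv0\pmod{11}$. ∎

**Proposition 5.2.** *Suppose $5\le p<h$. Exclude the three exceptions of Theorem A(3), and exclude type A when $2^p\equiv2\pmod{p^2}$. Then $G/Z_0$ has an irrational $p$-th indicator for every $Z_0\le Z$.*

*Proof.* We first find a semisimple $s\in G$ such that $C_{\mathbf G}(s)$ has an $F$-stable simple component with Coxeter number $p+1$. If $h=p+1$, take $s=1$. Now let $h>p+1$.

In classical types, let $s$ act as $-1$ on a nondegenerate subspace $V_1$ and as $1$ on its complement. In types A and C take $\dim V_1=p+1$. In types B and D take $\dim V_1=p+3$, with square Gram determinant, so that $s$ lifts to the finite spin group.

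In exceptional types, use elements with the following centralizers, which are read off from the extended Dynkin diagram. The required component is written first, and the order of $s$ is in parentheses.

| | $p=5$ | $p=7$ | $p=11$ | $p=13$ | $p=17$ |
|---|---|---|---|---|---|
| $F_4$ | $C_3A_1$ (2) | $B_4$ (2) | | | |
| $E_6$ | $A_5A_1$ (2) | $D_5\mathbb G_m$ (2) | | | |
| $E_7$ | $A_5A_2$ (3) | $A_7$ (4) | $E_6\mathbb G_m$ (3) | | |
| $E_8$ | $A_5A_2A_1$ (6) | $A_7A_1$ (4) | $E_6A_2$ (3) | $D_8$ (2) | $E_7A_1$ (2) |

These classes are $F$-stable, so they meet $G$ by Lang's theorem. In $E_6$, stability holds because classes of involutions are determined by their centralizers. In the other types, $F(s)$ is conjugate to $s^q=s^{\pm1}$, and $-1$ lies in the Weyl group. The required component is $F$-stable because it is the only one of its type.

The $p$-elements of $C_G(s)$ generate a central product $L_1L_2$. Here $L_1$ is the quasisimple group belonging to the chosen component, and $L_1\cap L_2$ is a $p'$-group. Let $z_1\in L_1$ be the $p$-element lifting the element of $S_1=L_1/Z(L_1)$ given by Proposition 5.1. Put $z=sz_1$.

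Let $s'$ be the $p$-th root of $s$ in $\langle s\rangle$. Decomposition into $p$-parts and $p'$-parts shows that the roots of $\bar z$ in $G/Z_0$ are, without repetition, the images of the elements
$$s'x_1x_2,\qquad x_i\in L_i,\quad x_1^p=z_1,\quad x_2^p=1.$$
They all lie in the image $D$ of $\langle s\rangle L_1L_2$.

The natural map $D\to S_1$ sends $C_D(\bar z)$ onto $C_{S_1}(\bar z_1)$. It sends the roots of $\bar z$ onto those of $\bar z_1$, with fibres of equal size. Inflating characters therefore gives
$$\mathcal K_p(G/Z_0,\bar z)=\mathcal K_p(D,\bar z)\supseteq\mathcal K_p(S_1,\bar z_1)\ne\mathbb Q.\qquad∎$$

**Proof of Theorem A(3).** By Proposition 5.2, only type A with $2^p\equiv2\pmod{p^2}$ remains. The least such prime is the Wieferich prime $1093$. So $n>1093$, and the type A case of Theorem A(1) applies. ∎

**Remark.** A computer calculation reported in [K3, §5] states that the Sylow 7-subgroup of $\mathrm{Sp}_8(7)$ is FSZ. This conflicts with (5). There $f=x_1x_2^2x_3^2x_4^2$, and the system $f(x)=f(x+(1,1,1,1))=d$ has 12 solutions in $\mathbb F_7^4$ for $d=1$ and 18 for $d=2$. So that group is not FSZ.

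## 6. Proof of Theorem B

**Necessity.** Corollary 4.2 gives the conditions involving $\kappa$ and $\kappa'$. Proposition 5.2 gives $2r\le p$ in the symplectic case.

In the linear and unitary cases $\kappa\le16$, by taking $e=8$ and $d=2$. So we may assume $n<48$. If $p<n$, then Proposition 5.2 applies to $\mathrm{SL}_n(\varepsilon q)$. Every $p$-th root in $\mathrm{GL}_n(\varepsilon q)$ of an element of determinant 1 has determinant 1. Hence $\mathrm{GL}_n(\varepsilon q)$ is not FSZ.

**Sufficiency.** Let $I$ be one of the groups satisfying the stated conditions. Its unipotent elements have order dividing $p$. Fix $m$ and $z\in I$. All roots of $z$ lie in the centralizer of its semisimple part. That centralizer is a direct product, so we may treat each factor $L$ separately.

On $L$ we have $z=\lambda v$, with $\lambda$ central and $v$ unipotent. Either $L$ is symplectic and $\lambda=\pm1$, or $L=\mathrm{GL}_l(Q)$. In the latter case $Q=(\varepsilon q)^d$ with $ld\le n$, or $Q=\pm q^d$ with $ld\le r$. The hypothesis therefore gives
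$$l<3e'\quad\text{for every positive divisor }e'\notin\{1,2,3,4,6\}\text{ of }Q-1.\tag{7}$$

Put $C=C_L(v)$. If $v\ne1$ and $p\mid m$, then $z$ has no roots. Otherwise $v$ is the $m$-th power of a central element of $C$. So it suffices to show that $|\Phi(\chi)|^2$ is rational, where
$$\Phi(\chi)=\sum_{x\in C,\ x^m=\lambda}\chi(x),\qquad\chi\in\operatorname{Irr}C.$$

Let $e$ be the order of $\lambda$ in $Z(L)/Z(L)^m$. If $e\in\{1,2,3,4,6\}$, then $\lambda^k\in\lambda^{\pm1}Z(L)^m$ for all $k$. So $\sigma_k\Phi(\chi)$ is a root of unity times $\Phi(\chi)$ or $\overline{\Phi(\chi)}$, and we are done.

Now let $e\notin\{1,2,3,4,6\}$, so that $L=\mathrm{GL}_l(Q)$ and $e\mid Q-1$. We may assume that $\lambda$ has a root in $C$. *We show that $\Phi(\chi)$ is a rational multiple of a root of unity.*

If $t\in T_j$ and $t^m=\lambda$, then the norm of $t$ to $T_1$ is an $m$-th root of $\lambda^j$. So every solution $t$ has degree divisible by $e$. By (7), $l=e$ or $l=2e$.

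For $v=1$ we use the following theorem [LS]. Every irreducible character of $\mathrm{GL}_l(Q)$ is a rational linear combination of characters $R_T(\theta)$ from a single geometric conjugacy class. For $T=\prod T_{d_i}$, that class is specified by the multiset $\{\theta_i^{Q^j}:0\le j<d_i\}$, where characters are identified along norm maps.

We also use a simple observation. If $t_0\in T_j$ solves $t^m=\lambda$, the solutions in $T_j$ form a coset of a subgroup. Hence
$$\Sigma_j(\theta):=\sum_{t\in T_j,\ t^m=\lambda}\theta(t)\in\mathbb Z\,\theta(t_0).\tag{8}$$

**Case 1: $v=1$, and no solution of $t^m=\lambda$ has degree less than $l$.** Only the torus $T_l$ can contain roots, and they have weight 1 in (2). A geometric class contains at most one pair $(T_l,\theta)$, up to conjugacy. So (2) and (8) give the claim. This argument applies to any $\mathrm{GL}_l(Q)$ and $\lambda$ satisfying the degree condition.

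**Case 2: $v=1$, $l=2e$, and there is a solution $t_0\in T_e$.** If $e\equiv2\pmod4$, then $e'=e/2$ violates (7). So $e$ is odd or divisible by 4.

For a prime $\ell\nmid e$, the $\ell$-part of $\lambda$ is an $m$-th power in $T_1$. So we may choose $t_0$ with its $\ell$-part in $T_1$ for all such $\ell$. Let $A=\{t\in T_e:t^m=1\}$. Each $t_0^{Q^j-1}$ lies in $A$, and its order involves only primes dividing $e$.

Only the tori $T_{2e}$ and $T_e\times T_e$ contain roots. On $T_{2e}$, the weight of a root depends only on whether it lies in $T_e$. By (2) and (8),
$$\Phi(R_{T_{2e}}(\theta))\in\mathbb Q\,\theta(t_0).\tag{9}$$
On $T_e\times T_e$, the weight depends only on whether the two coordinates lie in the same orbit. Hence
$$\Phi(R_{T_e\times T_e}(\theta_1,\theta_2))\in\mathbb Q\,\theta_1\theta_2(t_0)+\mathbb Q\sum_{j\in J}\theta_1\theta_2^{Q^j}(t_0),\tag{10}$$
where $J=\{j\in\mathbb Z/e:\theta_1\theta_2^{Q^j}\text{ is trivial on }A\}$.

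Suppose $j_0\in J$, and put $\theta'=\theta_2^{Q^{j_0}}$. Then $J-j_0$ is the stabilizer of $\theta'|_A$ in $\mathbb Z/e$. On this subgroup, $j\mapsto\theta'(t_0^{Q^j-1})$ is a homomorphism. So the sum over $J$ in (10) lies in $\mathbb Z\,\theta_1\theta'(t_0)$.

Suppose that only one of the two tori occurs in the geometric class of $\chi$. The corresponding pair is unique up to conjugacy. The claim then follows from (9), or from (10) after replacing $\theta_2$ by its conjugate $\theta'$ when $J\ne\varnothing$. If neither torus occurs, then $\Phi(\chi)=0$.

If both tori occur, the pairs are $(T_e\times T_e,(\theta,\theta))$ and $(T_{2e},\theta\circ\mathrm{Norm})$, for some character $\theta$ of $T_e$. Then
$$\Phi(\chi)\in\theta(t_0)^2(\mathbb Q+\mathbb Q\xi),\qquad\xi=\theta\bigl(t_0^{Q^{j_0}-1}\bigr),$$
where the term in $\xi$ is absent if $J=\varnothing$. Since $j_0\in J$, we have $\xi^{1+Q^{j_0}}=1$. The order of $\xi$ involves only primes dividing $e$, and $1+Q^{j_0}\equiv2\pmod e$. As $e$ is odd or divisible by 4, it follows that $\xi=\pm1$. This proves the claim.

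**Case 3: $v\ne1$.** Here $p\nmid m$, so the roots of $\lambda$ are semisimple. The centralizer in $L$ of a root lying in $C$ contains $v$, so it is not a torus. It must be $\mathrm{GL}_2(Q^e)$. Thus $l=2e$, and $v$ has $e$ Jordan blocks of size 2. Consequently
$$C=\mathfrak g\rtimes G_0,\qquad G_0=\mathrm{GL}_e(Q),$$
where $\mathfrak g$ is the additive group of the Lie algebra of $G_0$, with the adjoint action.

Identify $\mathfrak g$ with its character group by the trace form. By Clifford theory for a split extension of an abelian group,
$$\chi|_{G_0}=\operatorname{Ind}_{G_b}^{G_0}\rho$$
for some $b\in\mathfrak g$ with stabilizer $G_b$ and some $\rho\in\operatorname{Irr}G_b$.

Every root $x_0\in G_0$ of $\lambda$ is regular semisimple, with centralizer $T_e$. The roots in $C$ above $x_0$ are its $\mathfrak g$-conjugates, and there are $|Q|^{e^2-e}$ of them. Therefore
$$\Phi(\chi)=|Q|^{e^2-e}\,|G_0:G_b|\sum_{x\in G_b,\ x^m=\lambda}\rho(x).$$
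If the sum is nonempty, then $b$ lies in the Lie algebra of a torus of type $T_e$. So $G_b\cong\mathrm{GL}_{e/j}(Q^j)$ for some $j\mid e$. Every solution of $t^m=\lambda$ has degree at least $e/j$ with respect to $Q^j$. Case 1 now applies to $\rho$, and the proof is complete. ∎
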